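\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Stationary isothermic surfaces in Euclidean space\\ of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the heat equation in $\R^N$, $N\ge2$, with initial value $0$ in a domain $\Omega$ and $1$ outside it. Assume that $\partial\Omega$ is connected, but possibly unbounded. We prove that, if $u$ has a stationary isothermic surface $\Gamma$ which lies in $\Omega$ and satisfies the usual mild assumptions, then $\partial\Omega$ and $\Gamma$ are parallel hyperplanes, concentric spheres or co-axial spherical cylinders. For unbounded boundaries, this was proved by Magnanini, Peralta-Salas \& Sakaguchi when $N=3$. We assume no bound on curvature and no condition on topology or on the behavior at infinity. The proof combines a reflection law for the normal lines of $\partial\Omega$, a curvature estimate obtained from billiards, and the behavior of $u$ for large times. An explicit example in $\R^6$ shows that the corresponding local statement is false.
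\end{abstract}

\section{Introduction}

Given an open set $\Omega\subset\R^N$, $N\ge2$, let $f$ be the characteristic function of $\Omega^c=\R^N\setminus\Omega$ and let $u$ be the bounded solution of
\begin{equation}\label{cauchy}
\partial_tu=\Delta u\ \text{ in }\R^N\times(0,\infty),\qquad u(\cdot,0)=f.
\end{equation}
A hypersurface $\Gamma$ is a \emph{stationary isothermic surface} if $u(x,t)=a(t)$ on $\Gamma\times(0,\infty)$ for some function $a$. Magnanini, Prajapat and Sakaguchi \cite{MPrS} asked which domains have such a surface. They called $\Omega$ \emph{uniformly dense} in $\Gamma$ if, for some $r_0\in(\dist(\Gamma,\partial\Omega),\infty]$, the density
\[
\rho(x,r)=\frac{|\Omega\cap B(x,r)|}{|B(x,r)|}
\]
does not depend on $x\in\Gamma$ when $0<r<r_0$. Since the Laplace transform is injective, $u(x,\cdot)$ and $\rho(x,\cdot)$ determine each other. Stationary isothermic surfaces thus correspond exactly to the case $r_0=\infty$.

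Suppose that $\Gamma$ lies inside $\Omega$. The case $N=2$ is settled in \cite{MPrS}. A bounded connected boundary must be a sphere \cite{MPrS,MS13}, and an entire graph satisfying some further conditions must be a hyperplane \cite{MS12,Sa}. For $N=3$, Magnanini, Peralta-Salas and Sakaguchi \cite{MPeS} treated all unbounded connected boundaries and found only planes and circular cylinders. They showed that a surface parallel to $\partial\Omega$ has constant mean curvature and transnormal Gauss curvature, and then used the classification of properly embedded surfaces in $\R^3$. These steps are special to $N=3$. They suggested that general dimensions would call for the assumption $r_0=\infty$, and to our knowledge that problem has remained open for every $N\ge4$. See \cite{BMM} for recent results on bounded domains. The case $\Gamma=\partial\Omega$ is of a different nature, since the helicoid is then an example \cite{Ni,MPrS,BS}.

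We obtain the classification in every dimension. By a \emph{spherical cylinder} we mean a hypersurface similar to $\mathbb S^{k-1}\times\R^{N-k}$ with $2\le k\le N-1$.

\begin{theorem}\label{th:main}
Let $N\ge2$, let $\Omega\subset\R^N$ be a domain with $\partial\Omega=\partial(\R^N\setminus\overline\Omega)\ne\varnothing$, and let $D$ be a domain with $\overline D\subset\Omega$. Assume that either
\begin{itemize}
\item[\rm(a)] $\partial\Omega$ is connected and $\Gamma$ is a component of $\partial D$ with $\dist(\Gamma,\partial\Omega)=\dist(\partial D,\partial\Omega)$, or
\item[\rm(b)] $\Gamma=\partial D$,
\end{itemize}
and that $D$ satisfies the interior cone condition on $\Gamma$.

If $\Omega$ is uniformly dense in $\Gamma$ with $r_0=\infty$, then $\partial\Omega$ and $\Gamma$ are concentric spheres, or are co-axial spherical cylinders, or consist of parallel hyperplanes. In the last case $\Omega$ is a half-space or a slab.
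\end{theorem}

\begin{corollary}\label{co:main}
With $\Omega$, $D$ and $\Gamma$ as in Theorem \ref{th:main}, the same conclusion holds whenever $\Gamma$ is a stationary isothermic surface of the solution of \eqref{cauchy}.
\end{corollary}

In case (a), the hypotheses of Corollary \ref{co:main} are those of \cite[Corollary 1.2]{MPeS}, without the restrictions that $N=3$ and that $\partial\Omega$ be unbounded. In case (b), $\partial\Omega$ need not be connected.

One feature of \cite{MPeS} is not extended here. Theorem 1.1 of that paper allows a finite $r_0$, and we do not know whether this is possible for $N\ge4$. We show in Section \ref{s:local} that for $N\ge6$ no local computation can prove it: there are analytic hypersurfaces with non-constant curvatures on which the density is exactly that of a half-space, up to an arbitrarily large finite radius.

The proof of Theorem \ref{th:main} has three parts. In Section \ref{s:mirror} we show that $\Gamma$ reflects normal lines of $\partial\Omega$ into normal lines of $\partial\Omega$, preserving a Jacobian. This is a quantitative form of the cancellation of singularities at mirror points, used for spherical means by Agranovsky and Quinto \cite{AQ} and related to billiards by Stefanov and Uhlmann \cite{SU}. In Section \ref{s:reg} we follow billiard trajectories to prove that the curvatures are bounded, so that we can take limits of translates of $\Omega$.

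In Section \ref{s:class} we let $t\to\infty$. Either $\Gamma$ is algebraic, as happens for the compactly supported data of \cite{AQ}, or it passes within bounded distance of every point of $\R^N$. In the first case its degree is at most $3$, and the computations of the Appendix apply. In the second, the reflection law produces a flat limit, and this forces $\Gamma$ itself to be flat.

\section{Mirror points for uniformly dense sets}\label{s:mirror}

Set $n=N-1$. Limits of connected hypersurfaces may be disconnected, so we work in a larger class of sets. Fix $R>0$. Let $\Omega$ be an open set such that $M=\partial\Omega=\partial(\R^N\setminus\overline\Omega)$ is a non-empty embedded real analytic hypersurface. Let $\nu$ be its inward unit normal and $\kappa_1,\dots,\kappa_n$ its principal curvatures with respect to $\nu$. We call $\Omega$ \emph{admissible} if
\begin{itemize}
\item[(A1)] for each $y\in M$, we have $\kappa_i(y)<1/R$ for all $i$, and $M\cap\overline{B(y+R\nu(y),R)}=\{y\}$;
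\item[(A2)] $u=a(t)$ on $\Gamma=\{y+R\nu(y):y\in M\}$, for some function $a$.
\end{itemize}
Then $\Gamma$ is a properly embedded analytic hypersurface, and it is the boundary of $\Omega_R=\{x\in\Omega:\dist(x,M)>R\}$. For $x=y+R\nu(y)$ we put $\nu(x)=\nu(y)$. The principal curvatures $\tilde\kappa_i$ of $\Gamma$ with respect to $\nu$ satisfy $(1+R\tilde\kappa_i)(1-R\kappa_i)=1$. Condition (A1) gives
\begin{equation}\label{ball}
(y'-y)\cdot\nu(y)\le\frac{|y'-y|^2}{2R}\qquad(y,y'\in M).
\end{equation}

\begin{lemma}\label{le:reduction}
Under the assumptions of Theorem \ref{th:main}, $\Omega$ is admissible for some $R>0$, and the given $\Gamma$ is the hypersurface in {\rm(A2)}.
\end{lemma}

\begin{proof}
Since $\rho(x,\cdot)$ determines $\dist(x,\partial\Omega)$, this distance has a constant value $R$ on $\Gamma$, and $\dist(\overline D,\partial\Omega)=R$. We can therefore apply \cite[Lemma 2.1]{MPeS}, which is valid for all $N$, to each component $\Gamma'$ of $\Gamma$. It states that $\Gamma'$ and a certain component $\Sigma$ of $\partial\Omega$ are embedded analytic hypersurfaces, that $y\mapsto y+R\nu(y)$ is a diffeomorphism from $\Sigma$ to $\Gamma'$, and that $\kappa_i<1/R$ on $\Sigma$.

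An open ball of radius $R$ which misses $D$ and has $x\in\Gamma$ on its boundary is tangent to $\Gamma$ at $x$. By the cone condition there is only one such ball. This gives (A1) on each $\Sigma$ and settles case (a).

In case (b), it also shows that the boundary of the open set $\{\dist(\cdot,D)<R\}\subset\Omega$ lies in the union of the hypersurfaces $\Sigma$. As $\Omega$ is connected, this open set is $\Omega$, and that union is $\partial\Omega$. Each $\Sigma$ separates $\R^N$, the set $\Omega$ lies on one side of it, and on that side the balls in (A1) keep the other components away. Hence $\partial\Omega$ is an embedded hypersurface.
\end{proof}

From now on, $\A$ denotes the class of all admissible sets with given $R$ and $a$. For $\beta\in C_0^\infty(0,\infty)$, $\tau>0$ and $x\in\Gamma$, put
\[
I_\beta(\tau)=\int_M\beta(|x-y|)\,e^{i\tau|x-y|}\,\frac{(x-y)\cdot\nu(y)}{|x-y|}\,dS_y .
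\]
By the divergence theorem, this is the integral over $\Omega^c$ of a function of $|x-y|$. Hence it depends neither on $x\in\Gamma$ nor on $\Omega\in\A$.

We use stationary phase in the following form \cite[Theorems 7.7.1 and 7.7.5]{Ho}. Let $b$ and $\Phi$ be smooth functions of $d$ variables, with $b$ compactly supported and $\operatorname{Im}\Phi\ge0$. Call a point of the support of $b$ \emph{stationary} if $\operatorname{Im}\Phi=0$ and $d\Phi=0$ there. If there are no stationary points, then $\int be^{i\tau\Phi}=O(\tau^{-\infty})$. If all of them are non-degenerate, the integral is the sum over them of $be^{i\tau\Phi}\det(\tau\Phi''/2\pi i)^{-1/2}$, up to $O(\tau^{-d/2-1})$.

Taking $\beta$ supported near $R$, we recover the identity of \cite{MPrS,MPeS}
\begin{equation}\label{MA}
\prod_{i=1}^n(1-R\kappa_i)=c\quad\text{on }M,
\end{equation}
with the same constant $c>0$ for all members of $\A$.

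We call $y\in M$ a \emph{foot} of $x$ if $x-y$ is normal to $M$ at $y$. We call $r>0$ \emph{silent} if $I_\beta(\tau)=O(\tau^{-\infty})$ for all $\beta$ supported sufficiently near $r$. If some $x\in\Gamma$ has no foot at distance $r$, then $r$ is silent. By (A1), there is therefore $\varepsilon_0>0$ such that
\begin{equation}\label{silent}
\text{every }r\in(R,R+\varepsilon_0)\text{ is silent.}
\end{equation}

Let $y=x-r\xi$ be a foot of $x$, with $r>0$ and $|\xi|=1$, and let $\lambda_i=\pm\kappa_i(y)$ be the principal curvatures with respect to $\xi=\pm\nu(y)$. We set
\[
J(x,y)=\prod_i|1-r\lambda_i|,\qquad\text{and}\qquad
K(x,y)=\max_i\frac{|\lambda_i|}{|1-r\lambda_i|}\quad\text{if }J(x,y)\ne0.
\]

\begin{proposition}\label{pr:mirror}
Let $\Omega\in\A$ and $x\in\Gamma$, and let $y=x-r\xi$ be a foot of $x$ with $\xi\cdot\nu(x)\neq0$. Let $y'=x-r\xi'$ be the mirror image of $y$ in the tangent hyperplane to $\Gamma$ at $x$.
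\begin{itemize}
\item[\rm(1)] If $\xi\ne\pm\nu(x)$, or if $r$ is silent, then $y'$ is a foot of $x$.
\item[\rm(2)] If $\xi\ne\pm\nu(x)$ and $J(x,y)\ne0$, then $J(x,y')=J(x,y)$ and
\[
2\,|\xi\cdot\nu(x)|\,\max_i|\tilde\kappa_i(x)|\le K(x,y)+K(x,y').
\]
\end{itemize}
\end{proposition}

\begin{proof}
(1) Take $\chi\in C_0^\infty(\Gamma)$ with $\chi(x)=1$, and $\beta$ supported near $r$ with $\beta(r)=1$. Under either assumption,
\[
I_\beta(\tau)\int_\Gamma\chi(z)\,e^{-i\tau\xi\cdot(z-x)-\tau|z-x|^2/2}\,dS_z=O(\tau^{-\infty}).
\]
Write $I_\beta$ with center $z$. The left-hand side becomes an integral over $\Gamma\times M$ with phase
\[
\Phi(z,w)=|z-w|-\xi\cdot(z-x)+\tfrac i2|z-x|^2 .
\]
At a stationary point, $z=x$, the point $w$ is a foot of $x$, and $(x-w)/|x-w|$ has the same component tangent to $\Gamma$ as $\xi$, so it equals $\xi$ or $\xi'$. The feet on a line through $x$ are isolated. Hence, if the support of $\beta$ is small, the only stationary points are $(x,y)$ and, when $y'$ is a foot, $(x,y')$.

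They are non-degenerate. Indeed, let $v=(v_1,v_2)$ be a complex null vector of $\Phi''$. Then $0=\operatorname{Im}(\Phi''v\cdot\bar v)=|v_1|^2$. The mixed block of $\Phi''$ is $-1/r$ times the scalar product between $T_x\Gamma$ and $T_wM$, which is non-degenerate because $\xi\cdot\nu(x)\ne0$. So $v_2=0$ as well.

Thus $(x,y)$ contributes a term of modulus $(2\pi/\tau)^n|\det\Phi''(x,y)|^{-1/2}$, which must be cancelled. It follows that $y'$ is a foot and that, in orthonormal frames,
\begin{equation}\label{dets}
|\det\Phi''(x,y)|=|\det\Phi''(x,y')|.
\end{equation}

(2) Since $J(x,y)\neq0$, each $z$ near $x$ has a foot $y(z)$ near $y$, depending smoothly on $z$. Put $\delta(z)=|z-y(z)|$. For $z\in\Gamma$, part (1) gives a second smooth family of feet $y'(z)$ at the same distance. So the range of the differential of the normal map $(w,s)\mapsto w\pm s\nu(w)$ at $(y',r)$ contains $T_x\Gamma$, as well as $\xi'$. Hence $J(x,y')\neq0$, and $y'$ defines in the same way a smooth function $\delta'$ near $x$, with $\delta'=\delta$ on $\Gamma$.

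The $w$-block of $\Phi''(x,y)$ has determinant $\pm r^{-n}J(x,y)$. Its Schur complement is the Hessian on $\Gamma$ of $\delta(z)-\xi\cdot(z-x)+\frac i2|z-x|^2$. The same holds for $y'$, with the same Schur complement, so \eqref{dets} gives $J(x,y)=J(x,y')$.

Finally, near $x$, $\Gamma$ is the zero set of $\delta-\delta'$, whose gradient at $x$ is $\xi-\xi'=2(\xi\cdot\nu)\nu$. The Hessians of $\delta$ and $\delta'$ at $x$ have norms $K(x,y)$ and $K(x,y')$. This gives the inequality.
\end{proof}

\section{Uniform regularity of uniformly dense sets}\label{s:reg}

Let $\Omega\in\A$ and $t_0=R^2/(4N)$. The heat kernel at a point at distance at least $R$ from the origin is increasing in $t\in(0,t_0]$, so $\partial_tu>0$ in $\overline{\Omega_R}\times(0,t_0]$. Put
\[
P=\frac{u(\cdot,t_0)-a(t_0)}{a'(t_0)}.
\]
Each derivative of $P$ is bounded in $\R^N$. We have $P=0$ and $\Delta P=1$ on $\Gamma$, and $\Delta P>0$ in $\Omega_R$. As $a$ increases on $(0,t_0]$, the maximum principle for bounded caloric functions gives $P\le0$ in $\Omega_R$. Hence $P<0$ in $\Omega_R$ and, by Hopf's lemma, $\nabla P\ne0$ and $\nu=-\nabla P/|\nabla P|$ on $\Gamma$.

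We first describe billiard trajectories in a thin part of $\Omega_R$.

\begin{lemma}\label{le:billiard}
Fix $m\in\mathbb N$. Let $z\in\Omega_R$ satisfy
\[
\Delta P(z)\ge\tfrac12,\qquad P(z)=-\psi^2,\qquad|\nabla P(z)|\le\eta\psi,\qquad 0<\psi\le\eta .
\]
Let $\mu$ be the largest eigenvalue of $H=\nabla^2P(z)$, let $e$ be a corresponding unit eigenvector, and put $s=\psi\sqrt{2/\mu}$. If $\eta$ is small enough, then for $0\le k\le m$ there are points $x_k\in\Gamma$ with feet $y_k=x_k-r_k\xi_k$ such that
\[
x_k=z-(-1)^kse+O(\eta\psi),\qquad r_k=R+2ks+O(\eta\psi),
\]
and both $\xi_k$ and $\nu(x_k)$ equal $(-1)^ke+O(\eta)$. Moreover $y_0=x_0-R\nu(x_0)$, and $y_k$ is the mirror image of $y_{k-1}$ in the tangent hyperplane at $x_k$. The constants depend on $m$ but not on $z$.
\end{lemma}

\begin{proof}
We have $1/(2N)\le\mu\le C$, and
\[
\psi^{-2}P(z+\psi w)=-1+\tfrac12Hw\cdot w+O(\eta)
\]
in $C^2$ on bounded sets of $w$. Let $x_0$ be the first zero of $P$ on the ray from $z$ in the direction $-e$, and put $\xi_0=\nu(x_0)$ and $r_0=R$. Inductively, let $x_{k+1}$ be the next zero of $P$ on the ray from $x_k$ in the direction $\xi_k$, let $\xi_{k+1}$ be the reflected direction, and put $r_{k+1}=r_k+|x_{k+1}-x_k|$. Each segment starts into $\Omega_R$, so $x_k\in\partial\Omega_R=\Gamma$.

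For the quadric $\frac12Hw\cdot w=1$, this construction gives the orbit bouncing perpendicularly between the points $\pm\sqrt{2/\mu}\,e$. The implicit function theorem, applied $m+1$ times, yields the estimates. By \eqref{silent}, $r_k$ is silent for $1\le k\le m$. So Proposition \ref{pr:mirror}(1) shows inductively that $y_k$ is a foot of $x_k$, and hence of $x_{k+1}$.
\end{proof}

\begin{lemma}\label{le:lower}
There is $\varepsilon>0$ such that, for all $o\in\Gamma$ and all $\ell\in(0,\varepsilon)$, some $x\in\Omega_R$ with $|x-o|=\ell$ satisfies $-P(x)\ge\varepsilon\ell^4$.
\end{lemma}

\begin{proof}
In Lemma \ref{le:billiard} take $m=4$. For $k=0,4$ we have $|y_k-y_2|=O(\eta)$ and $\xi_k\cdot\xi_2=1-O(\eta^2)$. Hence
\[
(y_0-y_2)\cdot\xi_2=4s+O(\eta^2),\qquad(y_4-y_2)\cdot\xi_2=-4s+O(\eta^2).
\]
As $\nu(y_2)=\pm\xi_2$, inequality \eqref{ball} gives $\psi\le C\eta^2$. This fails for $\eta=c_1\sqrt\psi$ if $c_1>0$ is small. Consequently,
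\begin{equation}\label{loj}
|\nabla P|\ge c_1|P|^{3/4}\quad\text{at all points of $\Omega_R$ sufficiently close to }\Gamma .
\end{equation}

Now maximize $-P(x)-\varepsilon|x-o|^4$ over $\overline{\Omega_R}\cap\overline{B(o,\ell)}$. The maximum is positive because $\nabla P(o)\neq0$, so it is attained at some $x\in\Omega_R$. If $|x-o|<\ell$, then
\[
|\nabla P(x)|=4\varepsilon|x-o|^3\le4\varepsilon^{1/4}|P(x)|^{3/4},
\]
which contradicts \eqref{loj} for small $\varepsilon$.
\end{proof}

\begin{proposition}\label{pr:gradient}
There are $c_0>0$ and finitely many times $t_i>0$ such that $\max_i|\nabla u(x,t_i)|\ge c_0$ for every $x\in\Gamma$.
\end{proposition}

\begin{proof}
Otherwise there are $o_j\in\Gamma$ with $\nabla u(o_j,t)\to0$ for all rational $t>0$. Translate $o_j$ to the origin, and denote the translates of $f$, $P$ and $\Omega_R$ by $f_j$, $P_j$ and $D_j$. We may assume that $f_j\to f_\infty$ weakly-$*$. The solution with initial value $f_\infty$ then has zero gradient at the origin for all $t>0$. In particular, $\nabla P_j(0)\to0$.

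\emph{Step 1: $D_j$ is thin near the origin.} The integral of $f_\infty$ over $B(0,r)$ equals that of $f_j$, so it is zero for $r\le R$ and positive for $r>R$. The probability measures proportional to $f_\infty(y)e^{-|y|^2/4t}dy$ have barycenter $0$. Letting $t\to0$, we find finitely many points $w_i\in\partial B(0,R)\cap\operatorname{supp}f_\infty$ and weights $\alpha_i>0$ with $\sum\alpha_iw_i=0$.

If $x$ is a limit of points of $\overline{D_j}$ along a subsequence, then $|x-w_i|\ge R$, that is, $x\cdot w_i\le|x|^2/2$, for every $i$. Hence $|x\cdot w_1|\le C|x|^2$. So, for fixed small $\ell$ and large $j$, every point of $D_j\cap\overline{B(0,\ell)}$ lies on a chord of length at most $C\ell^2$ at whose ends $P_j$ vanishes. Therefore
\begin{equation}\label{upper}
-P_j\le C_1\ell^4\quad\text{in }D_j\cap\overline{B(0,\ell)},\quad\text{for }j\ge j(\ell),
\end{equation}
with $C_1$ independent of $\ell$.

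\emph{Step 2: choice of a point.} Fix $\theta\in(0,1)$ with $C_1\theta<\varepsilon/2$, and put $\phi(r)=r^3+r^5/\ell^2$. Maximize $-P_j(x)/\phi(|x|)$ over $\overline{D_j}\cap\{\theta\ell\le|x|\le\ell/\theta\}$. By Lemma \ref{le:lower}, the maximum is at least $\varepsilon\ell/2$. By \eqref{upper}, for large $j$ the quotient is at most $C_1\theta\ell$ on the two boundary spheres. So the maximum is attained at an interior point $z$.

We drop the index $j$ and write $P(z)=-\psi^2$. Since $3\le r\phi'/\phi\le5$,
\begin{equation}\label{point}
|z|\asymp\ell,\qquad\psi\asymp\ell^2,\qquad|\nabla P(z)|\le C\ell^3,\qquad z\cdot\nabla P(z)\le-3\psi^2 .
\end{equation}
Taking $j$ so large that $|\nabla P(0)|\le\ell^2$, we also have
\[
Hz=\nabla P(z)-\nabla P(0)+O(\ell^2)=O(\ell^2).
\]

\emph{Step 3: the feet approach the origin.} Fix an even $m$ and apply Lemma \ref{le:billiard} with $\eta=C\ell$. Write $x_k=z+h$, where $h=-(-1)^kse+O(\ell^3)$. Then $\nabla P(x_k)=\nabla P(z)+Hh+O(\ell^4)$. As $\mu s^2=2\psi^2$, we obtain
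\begin{align*}
x_k\cdot\nabla P(x_k)&=z\cdot\nabla P(z)+2\psi^2-(-1)^ks\,Hz\cdot e+O(\ell^5),\\
|\nabla P(x_k)|&=\mu s\,(1+O(\ell)).
\end{align*}
In particular $|y_0|^2\le R^2+C\ell^2$, with $C$ independent of $m$. Since $y_k$ is the mirror image of $y_{k-1}$,
\begin{align*}
|y_k|^2-|y_{k-1}|^2&=-4\,\big[(y_{k-1}-x_k)\cdot\nu(x_k)\big]\,\big[x_k\cdot\nu(x_k)\big]\\
&=(4R+O(\ell))\,\frac{x_k\cdot\nabla P(x_k)}{|\nabla P(x_k)|}.
\end{align*}
Sum over $1\le k\le m$. The alternating terms cancel, and \eqref{point} gives
\[
|y_m|^2\le R^2+(C-c_2m)\ell^2+C_m\ell^3,
\]
where $C$ and $c_2>0$ do not depend on $m$. Choose $m$ large, then $\ell$ small, then $j$ large. We get $|y_m|<R$, which is impossible since $y_m\in M$ and $0\in\Gamma$.
\end{proof}

\begin{proposition}\label{pr:compact}
Let $\Omega\in\A$. Then the principal curvatures of $M$ and $\Gamma$ are bounded. If $\dist(z_j,\Gamma)$ is bounded, a subsequence of $\Omega-z_j$ converges to some $\Omega_\infty\in\A$, in the following sense: the characteristic functions converge in $L^1_{\rm loc}$, and $M-z_j\to M_\infty$ and $\Gamma-z_j\to\Gamma_\infty$ locally smoothly with multiplicity one.
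\end{proposition}

\begin{proof}
By Proposition \ref{pr:gradient} and the implicit function theorem, in a ball of fixed radius about any of its points $\Gamma$ is a single graph, with uniform bounds on each derivative. In particular, for some $d>0$ we have $B(x+d\nu(x),d)\subset\Omega_R$, and hence
\begin{equation}\label{thick}
B(x+d\nu(x),R+d)\cap M=\varnothing\qquad(x\in\Gamma).
\end{equation}
The positive numbers $1+R\tilde\kappa_i$ are bounded and have product $1/c$. So they are bounded away from zero, and the $\kappa_i$ are bounded.

Along a subsequence, the translates of $u$ converge, and the oriented hypersurfaces $\Gamma-z_j$ converge to some $\Gamma_\infty$. This limit is analytic, being locally a regular level set of a caloric function at a fixed time. The map $x\mapsto x-R\nu(x)$ is a proper analytic immersion of $\Gamma_\infty$. We claim that it is injective.

Suppose that $x\neq\tilde x$ have the same image $y$. The balls $B(x,R)$ and $B(\tilde x,R)$ miss the image, so $\nu(\tilde x)=-\nu(x)$. Take $y_j\in M-z_j$ with $y_j\to y$ and $\nu(y_j)\to-\nu(x)$. The ray $y_j-r\nu(y_j)$ crosses $\Gamma-z_j$ transversally near $x$, at $r=r_j\to R$. Here $r_j>R$, because the ray starts into $\Omega^c$. By \eqref{silent} and Proposition \ref{pr:mirror}(1), the mirror images of the $y_j$ belong to $M-z_j$. They converge to $x+R\nu(x)$, contrary to \eqref{thick}.

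So the image $M_\infty$ is embedded, and $M-z_j\to M_\infty$ with multiplicity one. The sets $\Omega-z_j$ therefore converge to an open set bounded by $M_\infty$. Condition (A1) follows from the injectivity and the curvature bounds, and (A2) passes to the limit.
\end{proof}

\section{Classification of stationary isothermic surfaces in $\R^N$}\label{s:class}

In view of Lemma \ref{le:reduction}, Theorem \ref{th:main} and Corollary \ref{co:main} follow from the next result.

\begin{theorem}\label{th:adm}
If $\Omega$ is admissible, then $\Gamma$ is a sphere, a spherical cylinder or a union of parallel hyperplanes.
\end{theorem}

Let $\I_k$ be the space of real polynomials of degree at most $k$ that vanish on $\Gamma$. We call $\Omega$ \emph{algebraic} if $\I_k\neq0$ for some $k$. Fix $x_0\in\Gamma$, and let $T_kv$ denote the Taylor polynomial of degree $k$ of $v$ at $x_0$. There is a finite subset of $\Gamma$ such that any polynomial of degree at most $k$ vanishing on it belongs to $\I_k$. If $B$ is a ball about $x_0$ containing that subset, Taylor's formula gives
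\begin{equation}\label{taylor}
\dist(T_kv,\I_k)\le C\sup_B|\nabla^{k+1}v|\qquad\text{for all smooth $v$ vanishing on }\Gamma.
\end{equation}

\begin{lemma}\label{le:large}
Let $\Omega\in\A$.
\begin{itemize}
\item[\rm(1)] If $\I_2=0$, then $a(t)$ has a limit $\bar a\in(0,1)$ as $t\to\infty$.
\item[\rm(2)] If $\Omega$ is not algebraic, then $a(t)-\bar a=O(t^{-\infty})$, and $f$ is not constant on any half-space.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b$ be either $a$ or $1-a$. Bounding the derivatives of the heat kernel at time $t$ by the kernel at time $2t$, we get
\[
\sup_B|\nabla^ku(\cdot,t)|\le C_k\,t^{-k/2}\,b(2t)\qquad(t\ge1,\ k\ge1).
\]

(1) By \eqref{taylor}, $|a'(t)|=|\Delta u(x_0,t)|\le Ct^{-3/2}b(2t)$, so $\bar a$ exists. If $b\to0$, integration gives $\sup_{s\ge t}b(s)\le2Ct^{-1/2}\sup_{s\geq t}b(s)$. This is absurd for large $t$, since $b>0$.

(2) By \eqref{taylor}, every space derivative of $u$ at $x_0$ is $O(t^{-\infty})$, and so is $a'$. The functions $z\mapsto u(x_0+\sqrt t\,z,t)$ are entire and bounded by $e^{|\operatorname{Im}z|^2/4}$. Hence they converge locally uniformly to $\bar a$. If $f$ were constant on a half-space, their values at a point $z$ far enough in the inward direction would be as close as we wish to $0$ or $1$, for all large $t$.
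\end{proof}

\begin{proposition}\label{pr:flat}
Suppose that $\A\ne\varnothing$ and $a(t)\to\bar a\in(0,1)$.
\begin{itemize}
\item[\rm(I)] If some member of $\A$ is algebraic, then $\A$ contains a half-space.
\item[\rm(II)] If no member of $\A$ is algebraic, then $\A$ contains a set bounded by parallel hyperplanes.
\end{itemize}
\end{proposition}

\begin{proof}
For $\Omega\in\A$, let $V$ be the largest linear subspace with $\Omega+V=\Omega$.

(I) Choose an algebraic $\Omega\in\A$ for which $\dim V$ is maximal, and a square-free polynomial $p\neq0$ vanishing on $\Gamma$. Then $\Gamma$ is the closure of a union of components of $\{p=0,\ \nabla p\ne0\}$. So $\Gamma$, $M$ and $\Omega$ are semialgebraic (see \cite{BCR} for the basic properties of such sets).

Suppose that $\Gamma\cap V^\perp$ is unbounded. It then contains a semialgebraic curve $\zeta(s)$ with $|\zeta(s)|=s$ for large $s$, and $\zeta'(s)$ tends to a unit vector $\omega\perp V$. For each $x$, the semialgebraic function $s\mapsto f(\zeta(s)+x)$ is eventually constant. So $\Omega-\zeta(s)$ converges as $s\to\infty$, and its limit belongs to $\A$ by Proposition \ref{pr:compact}. The limit is algebraic, as one sees by normalizing the polynomials $p(\zeta(s)+\cdot)$. It is invariant under $V\oplus\R\omega$, since $\zeta(s+h)-\zeta(s)\to h\omega$. This contradicts maximality.

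Hence $\Gamma\cap V^\perp$ is bounded. Since $0<\bar a<1$, we must have $\dim V^\perp=1$ and, in suitable coordinates, $f=f(x_N)$ with $f(-\infty)=0$ and $f(+\infty)=1$. Then $\sqrt{4\pi t}\,\partial_Nu\to1$ locally uniformly as $t\to\infty$. By (A2), $\Gamma$ is a single hyperplane.

(II) Choose $\Omega\in\A$ for which $\dim V$ is maximal. The function $\dist(\cdot,\Gamma)$ is bounded on $\R^N$. Otherwise there would be arbitrarily large open balls missing $\Gamma$ and touching it. Translating the contact points to the origin, we would get in the limit a member of $\A$ with $f$ constant on a half-space, contrary to Lemma \ref{le:large}(2).

Let $m$ be the largest number of non-zero principal curvatures at a point of $M$. If $m=0$, we are done. Otherwise choose $y_0\in M$ where $m$ is attained, and put $\omega=\nu(y_0)$, so that $\omega\perp V$. By Proposition \ref{pr:compact}, there are $r_j\to\infty$ with
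\[
\Omega-(y_0+r_j\omega)\to\Omega_\infty\in\A .
\]
We claim that
\begin{equation}\label{claim}
\text{all principal curvatures of $\Gamma_\infty$ vanish wherever }0<|\nu\cdot\omega|<1 .
\end{equation}

Near $y_0$ the Gauss map has constant rank $m$, so its level sets are open pieces of affine subspaces of dimension $n-m$ \cite{CK}. Thus $M$ has a local analytic parametrization
\[
Y(q,v)=y(q)+E(q)v,\qquad q\in\R^m,\ v\in\R^{n-m},\qquad y(0)=y_0,
\]
where $E(q)$ is linear and the normal $\nu(q)$ does not depend on $v$. As $M$ is closed and analytic, $Y(q,v)$ lies in $M$ and has normal $\nu(q)$ for \emph{all} $v$. The Gauss map has rank at least $m$ at each such point, hence exactly $m$. As $r\to\infty$, the maps
\[
(q,v,s)\mapsto Y(q/r,v)+(r+s)\,\nu(q/r)-(y_0+r\omega)
\]
converge in $C^1_{\rm loc}$ to the linear isomorphism $(q,v,s)\mapsto d\nu(0)q+E(0)v+s\omega$.

Let $z\in\Gamma_\infty$ satisfy $0<|\nu(z)\cdot\omega|<1$, and take $x_j\in\Gamma$ with $x_j-y_0-r_j\omega\to z$. By the above, $x_j$ has a foot $y_j$ at distance $\ell_j=r_j+O(1)$, with $y_j\to Y(0,v)$ for some $v$ and $(x_j-y_j)/\ell_j\to\omega$. At $y_j$, exactly $m$ curvatures are non-zero, and they stay away from zero. Hence
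\[
J(x_j,y_j)\ge c_3\,\ell_j^m\quad\text{with }c_3>0,\qquad K(x_j,y_j)\to0 .
\]
Suppose that some curvature of $\Gamma_\infty$ at $z$ is non-zero. By Proposition \ref{pr:mirror}(2), one of the curvatures $\lambda$ at the mirror point $y_j'$ satisfies $|1-\ell_j\lambda|\le C|\lambda|$. This forces $0<|\lambda|\le2/\ell_j$ for large $j$, and so $|1-\ell_j\lambda|\le2C/\ell_j$. At most $m-1$ other curvatures at $y_j'$ are non-zero, and they are bounded. Thus $J(x_j,y_j')=O(\ell_j^{m-2})$. This contradicts $J(x_j,y'_j)=J(x_j,y_j)$ and proves \eqref{claim}.

By \eqref{claim} and analyticity, each component of $\Gamma_\infty$ either is a hyperplane transversal to $\omega$, or satisfies $\nu\cdot\omega\equiv0$ and is a union of lines parallel to $\omega$. Components of different kinds would intersect. If all were of the second kind, $\Omega_\infty$ would be invariant under $V\oplus\R\omega$, contrary to maximality. So all are hyperplanes, and they are parallel because they are disjoint.
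\end{proof}

\begin{proof}[Proof of Theorem \ref{th:adm}]
If $\I_2\ne0$, Lemma \ref{le:quadric} of the Appendix gives the conclusion. So let $\I_2=0$. By Lemma \ref{le:large}(1), one of the two cases of Proposition \ref{pr:flat} occurs.

\emph{Case} (I). Since $\A$ contains a half-space, $c=1$ and
\[
a(t)=\int_R^\infty(4\pi t)^{-1/2}e^{-s^2/4t}\,ds,\qquad
t^{5/2}a''(t)\to\gamma:=-\frac{3R}{8\sqrt\pi}\ne0 .
\]
The function $v=\partial_tu-a'$ vanishes on $\Gamma$, and $\nabla^kv=O(t^{-1-k/2})$ for $k\ge1$. By \eqref{taylor}, $T_2v=O(t^{-5/2})$. So, along a sequence $t\to\infty$, the functions $t^{5/2}v$ converge locally smoothly to some $p\in\I_3$. On $\Gamma$ we have $\Delta v=a''$. Hence $\Delta p-\gamma\in\I_1=0$.

Next, \eqref{taylor} gives $\dist(T_5(u-a),\I_5)=O(t^{-3})$, while $\Delta T_5(u-a)=T_3v+a'$. Multiplying by $t^{5/2}$ and passing to the limit, we find that $p$ belongs to the finite-dimensional space $\Delta\I_5+\R$. Lemma \ref{le:cubic} of the Appendix now gives the conclusion.

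\emph{Case} (II). Consider the member of $\A$ bounded by parallel hyperplanes. Let $f_1(x_N)$ be its initial value, with the origin on its isothermic surface, and put $g(r)=f_1(r)+f_1(-r)$. Then
\[
a(t)-\bar a=\int_0^\infty(g(r)-2\bar a)\,(4\pi t)^{-1/2}e^{-r^2/4t}\,dr .
\]
If $g$ had finitely many jumps, $g-2\bar a$ would have compact support. All its even moments would vanish by Lemma \ref{le:large}(2), so it would be zero. But $g=0$ on $(0,R)$. Hence $g$ jumps at a sequence of radii $r_k\to\infty$.

Computed on this member of $\A$, with $\beta$ supported near $r_k$ and $\beta(r_k)=1$, the leading term of $I_\beta$ is a non-zero multiple of the jump. So no $r_k$ is silent. Returning to the given $\Omega$, we conclude that \emph{every $x\in\Gamma$ has a foot at distance $r_k$, for every $k$}.

Fix $k$ and a non-empty open set $G\subset\Gamma$. It is covered by the images of the two analytic maps $\phi_\pm(y)=y\pm r_k\nu(y)$, $y\in M$. By the area formula, one of them is an immersion, with values in $G$, at the points of a set of positive measure. By analyticity it maps an open piece of $M$ diffeomorphically onto an open piece of $G$.

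By Baire's theorem, a dense set of points $x\in\Gamma$ therefore has the following property. For every $k$, $M$ contains the parallel hypersurface $\{z+s_k\nu(z):z\in\Gamma\text{ near }x\}$, where $s_k=\pm r_k$. Its inward normal is $\epsilon_k\nu(z)$ with $\epsilon_k=\pm1$, and its principal curvatures are $\epsilon_k\tilde\kappa_i/(1-s_k\tilde\kappa_i)$. With $F(s)=\prod_i(1-s\tilde\kappa_i(x))$, equation \eqref{MA} reads
\[
F(s_k+\epsilon_kR)=c\,F(s_k).
\]
One sign $\epsilon$ occurs infinitely often, so $F(s+\epsilon R)=cF(s)$ identically. The finite set of roots of $F$ is then invariant under a translation, so it is empty. Thus all $\tilde\kappa_i(x)$ vanish, and $\Gamma$ is a union of hyperplanes, which are disjoint and hence parallel.
\end{proof}

\section{Uniformly dense domains in $\R^6$: the local problem}\label{s:local}

The proof above uses $\Gamma$ as a whole, and balls of all radii. The following example shows that some global information is needed.

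\begin{proposition}\label{pr:example}
Write $x=(x',x'')\in\R^3\times\R^3$, and let
\[
\Omega=\{|x'|-|x''|<R/\sqrt2\},\qquad\Gamma=\{|x''|-|x'|=R/\sqrt2,\ x'\neq0\}.
\]
If $x\in\Gamma$ and $r^2<R^2+2|x'|^2$, then $\rho(x,r)$ equals the density of a half-space at a point lying at depth $R$ in it.
\end{proposition}

\begin{proof}
Let $w$ solve the wave equation in $\R^6$ with initial data $(f,0)$. Put $r_1=|x'|$, $r_2=|x''|$, $\xi=(r_1-r_2)/\sqrt2$, $\eta=(r_1+r_2)/\sqrt2$ and $\alpha=R/2$. The function $W=2r_1r_2w=(\eta^2-\xi^2)w$, extended as an odd function of $r_1$ and of $r_2$, solves the wave equation in the plane. Its initial value is $\eta^2-\xi^2$ on $\{\xi,\eta\ge\alpha\}\cup\{\xi,\eta\le-\alpha\}$ and zero elsewhere.

A point $x\in\Gamma$ has $\xi=-\alpha$ and $\eta=\alpha+\sqrt2\,r_1$. In the disc of radius $r(x)=(R^2+2r_1^2)^{1/2}$ about it, the initial value equals $(\eta^2-\xi^2)\Theta(\xi-\alpha)$, where $\Theta$ is the Heaviside function. For this initial value the solution is
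\[
\frac12\sum_\pm\Big[(\eta^2-\alpha^2)\,\Theta(\xi\pm t-\alpha)-(\xi+\alpha)\,(\xi\pm t-\alpha)_+\Big],
\]
as differentiation shows. By finite speed of propagation, $w(x,t)=\frac12\Theta(|t|-R)$ for $|t|<r(x)$.

Let $k$ be a smooth radial function supported in $B(0,r(x))$, and let $\varphi(t)$ be its integral over the hyperplane $\{x_1=t\}$. The Fourier transform shows that $f*k=\int\varphi(t)\,w(\cdot,t)\,dt$. So $(f*k)(x)=\int_R^\infty\varphi$, which is the value for a half-space.
\end{proof}

Thus $\Omega$ is uniformly dense in $\Gamma\cap\{|x'|>L\}$ with $r_0=(R^2+2L^2)^{1/2}$. Yet the non-zero principal curvatures of $\Gamma$ have the non-constant moduli $1/(\sqrt2|x'|)$ and $1/(\sqrt2|x''|)$. Products with $\R^{N-6}$ give examples for all $N\ge6$. Since $\overline\Gamma$ has an edge, these are not counterexamples to the version of Theorem \ref{th:main} with finite $r_0$.

\appendix
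\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

We collect here the computations on hypersurfaces of degree $2$ and $3$.

\begin{lemma}\label{le:quadric}
If $\Omega$ is admissible and $\I_2\neq0$, then $\Gamma$ is a sphere, a spherical cylinder or a union of parallel hyperplanes.
\end{lemma}

\begin{proof}
Suppose that some component $\Gamma'$ is not a hyperplane. The quadric containing $\Gamma$ is not a cone, since $\Gamma'$ would then be a smooth cone. So it is a smooth central quadric or a paraboloid, possibly times a Euclidean factor, and $\Gamma'$ is one of its components. At a point of $\Gamma'$ nearest to a center, or at a vertex, the normal is a principal axis. In coordinates centered at that point the quadric is
\[
p=x_N+\tfrac12\sum_{i=1}^N\mu_ix_i^2=0 .
\]
Let $j<N$ and $\mu_j\neq0$. Along the section by the $(x_j,x_N)$-plane, $W=|\nabla p|$ satisfies $W^2=1+\mu_j(\mu_j-\mu_N)x_j^2$. Up to a common sign, the principal curvatures there are $\mu_j/W^3$ and $\mu_i/W$ for $i\ne j,N$. So $\prod(1+R\tilde\kappa_i)$ is a non-constant polynomial in $1/W$. By \eqref{MA}, $W$ must be constant, that is, $\mu_j=\mu_N$. The quadric is therefore a sphere or a spherical cylinder. Being connected, it equals $\Gamma$.
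\end{proof}

\begin{lemma}\label{le:cubic}
Let $\Omega$ be admissible, with $c=1$ and $\I_2=0$. Suppose that $p\in\I_3$, that $\Delta p$ is a constant $\gamma\ne0$, and that $p\in\Delta\I_5+\R$. Then $\Gamma$ is a union of parallel hyperplanes.
\end{lemma}

\begin{proof}
Each component of $\Gamma$ lies in the zero set of an irreducible factor of $p$. Since $\I_2=0$, $p$ has degree $3$, its factors are distinct, and each of them vanishes on some component. An irreducible polynomial vanishing on a piece of hypersurface divides every polynomial vanishing on that piece. So every polynomial vanishing on $\Gamma$ is a multiple of $p$.

\emph{Step 1: a restriction on dilations.} We claim that there is no limit of the form
\begin{equation}\label{blow}
\frac{p(z_L+s_Lw)}{C_L}\to h(w)-h_0,\qquad s_L\to\infty,
\end{equation}
where $h\ne0$ is a homogeneous harmonic polynomial of degree $d\ge2$ and $h_0\ne0$ is a constant.

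Let $S$ be the shape operator of $\{p=0\}$ at a regular point. The expression $(\det(I+RS)-1)(\det(I-RS)-1)$ is even in $S$, so it is a polynomial divided by a power of $|\nabla p|^2$. It vanishes on $\Gamma$ by \eqref{MA}, hence at all regular points of $\{p=0\}$. Thus $|\tr S|\le C|S|^2$ wherever $|S|\le1$. If \eqref{blow} held, the non-empty regular level set $\{h=h_0\}$ would therefore be minimal. But at a point $w$ of it nearest to the origin, the normal is parallel to $w$ and $\nabla^2h(w)\,w\cdot w=d(d-1)h_0\ne0$. As $\Delta h=0$, the mean curvature at $w$ is not zero. The claim follows.

\emph{Step 2: an identity.} By assumption, $\Delta(pq)-p$ is constant for some polynomial $q$ of degree at most $2$, and the degree must be exactly $2$. After a rigid motion,
\[
q=\tfrac12\sum_i\lambda_ix_i^2+b\cdot x+q_0,\qquad\lambda_ib_i=0\ \text{ for all }i.
\]
Write $p=p_3+p_2+p_1+p_0$ in homogeneous parts; then $p_3\neq0$ is harmonic. Put $X=\sum\lambda_ix_i\partial_i$ and $\mu=(1-\sum\lambda_i)/2$. The identity says that $Xp+\partial_bp+\frac\gamma2q-\mu p$ is constant, that is,
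\begin{gather}
Xp_3=\mu p_3,\label{d3}\\
(\mu-X)p_2=\partial_bp_3+\frac\gamma4\sum_i\lambda_ix_i^2,\label{d2}\\
(\mu-X)p_1=\partial_bp_2+\frac\gamma2\,b\cdot x.\label{d1}
\end{gather}
Give $x_i$ the weight $\lambda_i$. By \eqref{d3}, all monomials of $p_3$ and of $\partial_bp_3$ have weight $\mu$.

\emph{Step 3: the weights.} Let $\lambda=\lambda_i\ne0$. First, $\mu\ne2\lambda$. Otherwise, by \eqref{d2}, the coefficient of $x_j^2$ in $\partial_bp_3$ would be $-\gamma\lambda/4$ when $\lambda_j=\lambda$. It would be $0$ for the other $j$, because of the weights. This is impossible, since $\partial_bp_3$ is harmonic.

Second, $\mu-2\lambda$ is one of the $\lambda_j$. Otherwise no monomial of $p_3$ is divisible by $x_i^2$, and \eqref{d2} gives $p_2(e_i)\ne0$. For $1\le s\le L$ and bounded $w$ we then have
\[
p(Le_i+sw)=L^2p_2(e_i)+Ls^2\,\partial_ip_3(w)+s^3p_3(w)+O(Ls).
\]
Take $s=L^{1/2}$ if $\partial_ip_3\ne0$, and $s=L^{2/3}$ otherwise. Dividing by $L^2$, we obtain a limit \eqref{blow}, which is impossible.

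So the finite non-empty set of non-zero weights is mapped into itself by $\lambda\mapsto\mu-2\lambda$. This map doubles the distance from $\mu/3$. Hence all non-zero weights equal $\mu/3$, and $\mu\ne0$.

\emph{Step 4: conclusion.} Let $x'$ denote the variables of weight $\mu/3$. By \eqref{d3}, $p_3=p_3(x')$, so $\partial_bp_3=0$. Then \eqref{d2} and \eqref{d1} give
\[
p=p_3(x')+\frac\gamma4|x'|^2+\frac\gamma{2\mu}\,b\cdot x+p_0 .
\]
Since $\Delta p=\gamma$, there are exactly two variables $x'$. If $b\ne0$, then $p(Lb+L^{1/3}w)/L$ gives a limit \eqref{blow}. So $b=0$, and $p$ depends on two variables only. Thus $\Gamma$ has at most one non-zero principal curvature at each point, and this vanishes too by \eqref{MA}, since $c=1$.
\end{proof}

\end{document}
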